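\documentclass{amsart}
\usepackage{amsmath, amssymb, amscd, amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\RG}{\mathrm{R}\Gamma_{\mm}}
\newcommand{\Lt}{\otimes^{\mathrm{L}}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\hdeg}{hdeg}
\DeclareMathOperator{\depth}{depth}
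\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\coker}{coker}

\begin{document}

\title[A boundedness criterion for the torsion of Tor]{A boundedness criterion\\ for the torsion of Tor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle the length version of the TorAB problem of Vasconcelos over excellent local rings:
Let $(R,\mm)$ be such a ring, of dimension $d$, and let $i\geq0$. The length of $H^0_\mm(\Tor_i^R(A,B))$ is bounded in terms of the cohomological degrees of $A$ and $B$ if and only if $R$ has an isolated singularity and $i\geq d-1$; in that case the bound can be taken bilinear.
Over Cohen--Macaulay rings, we prove the corresponding criteria for torsion-free modules, higher syzygies and vector bundles.
We also find the exact order of growth for graded modules generated in degree zero, in two and in three variables.
\end{abstract}
\maketitle


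\section{Introduction}
\label{sec:intro}

A tensor product of two modules over a local ring tends to contain elements supported at the closed point, even if neither factor does. These elements form a module of finite length, and one would like to estimate that length from numerical data attached to each factor separately. The aim of this paper is to determine when such an estimate exists.

Throughout, $(R,\mm,k)$ is a Noetherian local ring of dimension $d\geq1$ with infinite residue field, and $A$, $B$ are finitely generated $R$-modules. We write $\lambda$ for length, and set $h^j(M)=\lambda(H^j_\mm(M))$. We say that $R$ has an \emph{isolated singularity} if $R_\pp$ is regular for every prime $\pp\neq\mm$.

Let $\Deg$ be a cohomological degree on $R$. Vasconcelos \cite[Question\,1.1]{V2} asked for bounds on $h^0(A\otimes_RB)$, and more generally on $h^0(\Tor_i^R(A,B))$, that are polynomial in $\Deg A$ and $\Deg B$, and singled out bilinear bounds as the desired answer. In \cite[\S\,4.2]{V3} this is called the \emph{TorAB problem}. We show that, for a given ring and a given $i$, there is either a bilinear bound or no bound at all.

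\begin{theorem}
\label{thm:1}
Suppose that $R$ is excellent, and let $i\geq0$. The following conditions are equivalent:
\begin{itemize}
\item[(i)] There is a function $f:\N^2\to\N$ such that, for all $A$ and $B$,
\[
h^0(\Tor_i^R(A,B))\leq f(\Deg A,\Deg B)\,.
\]
\item[(ii)] There is a constant $c$ such that, for all $A$ and $B$,
\[
h^0(\Tor_i^R(A,B))\leq c\cdot\Deg A\cdot\Deg B\,.
\]
\item[(iii)] $R$ has an isolated singularity, and $i\geq d-1$.
\end{itemize}
\end{theorem}

(Cohomological degrees were introduced in \cite{DGV}. They agree with multiplicity on Cohen--Macaulay modules, and the main example is the homological degree $\hdeg$ of \cite{V1}. The definitions are recalled in Section~\ref{sec:toolbox}.)
\medskip

The study of torsion in tensor products begins with Auslander \cite{Au}, whose concern was its vanishing. The quantitative theory was developed in \cite{V2}, in parallel with the HomAB problem of Dalili and Vasconcelos \cite{DV}. Vasconcelos bounded $h^0(A\otimes_RB)$ bilinearly in three situations: over one-dimensional domains essentially of finite type over a field; over regular rings, if $A$ is a vector bundle (that is, free on the punctured spectrum); and over regular rings of dimension three, if $A$ and $B$ are torsion-free \cite[\S\,3, Thms.\,4.2 and\,6.1]{V2}. Further special cases are treated by Asgharzadeh \cite{As}.

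Some restriction was known to be necessary, since \cite[Ex.\,5.1]{V2} shows that condition (i) fails for $i=0$ over a regular ring of dimension two. Among the questions left open in \cite[\S\,8]{V2} are whether the estimate for vector bundles extends to isolated singularities, and what can be said about graded modules with torsion in dimension three. Both are answered below.
\medskip

The criterion has a simple geometric meaning. If $\Tor_{i+1}$ can be non-zero along a curve through the closed point, then some extension of modules supported on that curve has a non-zero connecting map there. Multiplying the extension class by the $n$'th power of a parameter leaves the degree of the middle term unchanged, and creates torsion of length at least $n$ in $\Tor_i$. Condition (iii) says that no such curve exists. The main work lies in showing that there is no other source of long torsion.

\subsection{Main results}
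\label{subsec:main-results}

Let $\beta_q(M)=\dim_k\Tor_q^R(M,k)$. We say that $M$ satisfies $(S_a)$ \emph{on the punctured spectrum} if
\[
\depth M_\pp\geq\min\{a,\dim R_\pp\}\quad\text{for all primes }\pp\neq\mm\,.
\]
For $a=0$ this is no condition. All our upper bounds in the local case come from the following estimate.

\begin{theorem}
\label{thm:main}
Let $R$ be excellent, with an isolated singularity. Let $i\geq0$ and $0\leq a,b\leq d-1$ be such that
\[
a+b+i\geq d-1\,.
\]
Unless $a=b=0$, suppose also that $R$ is equidimensional. Set
\[
w_a(M):=\sum_{j=0}^{a}h^j(M)+\sum_{q=0}^{i+2d}\beta_q(M)\,.
\]
Then there is a constant $c=c(R,i)$ with the following property. If $A$ satisfies $(S_a)$ and $B$ satisfies $(S_b)$ on the punctured spectrum, then $w_a(A)$ and $w_b(B)$ are finite, and
\[
h^0(\Tor_i^R(A,B))\leq c\cdot w_a(A)\cdot w_b(B)\,.
\]
\end{theorem}

The opposite direction needs no assumption on the ring. Below, $\kappa(\pp)$ is the residue field of $R_\pp$, and $\pp^{(N)}$ is a symbolic power.

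\begin{theorem}
\label{thm:unbounded}
Let $\pp$ be a prime with $\dim R/\pp=1$, let $x\in\mm\setminus\pp$, and let $j\geq0$ be such that $\Tor_{j+1}^{R_\pp}(\kappa(\pp),\kappa(\pp))\neq0$. Then there is an integer $N$ such that the modules
\[
A_n:=(\pp+x^nR)/\pp^{(N)},\qquad n\geq1\,,
\]
are Cohen--Macaulay of dimension one, all have the same multiplicity, and satisfy $h^0(\Tor_j^R(A_n,R/\pp))\geq n$.
\end{theorem}

\begin{remark}
\label{rem:prime}
A prime $\pp$ as in Theorem~\ref{thm:unbounded} exists unless $R$ has an isolated singularity and $j\geq d-1$. Indeed, if there is none, then $R_\pp$ is regular of dimension at most $j$ whenever $\dim R/\pp=1$. Every non-maximal prime is contained in such a $\pp$, and at least one such $\pp$ has height $d-1$.
\end{remark}

\subsubsection*{Proof of Theorem~\ref{thm:1}}
Theorem~\ref{thm:main} with $a=b=0$ gives (iii)$\Rightarrow$(ii), because $w_0$ is at most a constant multiple of $\Deg$, by \eqref{eq:deg} below. The implication (ii)$\Rightarrow$(i) is clear. If (iii) fails, apply Remark~\ref{rem:prime} and Theorem~\ref{thm:unbounded} with $j=i$. Then $\Deg A_n$ is the multiplicity of $A_n$, which does not depend on $n$, and so (i) fails.\qed
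\medskip

Restricting the class of modules moves the threshold by exactly the amount allowed in Theorem~\ref{thm:main}. By convention, every module is a $0$'th syzygy.

\begin{corollary}
\label{cor:syzygies}
Let $R$ be excellent and Cohen--Macaulay, and let $a,b,i\geq0$. Let $A$ range over the $a$'th syzygies and $B$ over the $b$'th syzygies. The following conditions are equivalent:
\begin{itemize}
\item[(i)] $h^0(\Tor_i^R(A,B))$ is bounded by a function of $\hdeg A$ and $\hdeg B$.
\item[(ii)] $h^0(\Tor_i^R(A,B))$ is bounded by a constant multiple of $\hdeg A\cdot\hdeg B$.
\item[(iii)] $R$ has an isolated singularity, and $a+b+i\geq d-1$.
\end{itemize}
In particular, if $R$ is a domain, then $h^0(A\otimes_RB)$ admits such a bound for torsion-free $A$ and $B$ if and only if $R$ has an isolated singularity and $d\leq3$.
\end{corollary}

The next corollary gives a positive answer to \cite[\S\,8, Question\,(2)]{V2}, together with a converse.

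\begin{corollary}
\label{cor:bundles}
Let $R$ be excellent and Cohen--Macaulay. Then $R$ has an isolated singularity if and only if there is a constant $c$ such that
\[
h^0(A\otimes_RB)\leq c\cdot\hdeg A\cdot\hdeg B
\]
for every vector bundle $A$ and every module $B$.
\end{corollary}

\begin{remark}
\label{rem:weak-assumptions}
In both corollaries, the Cohen--Macaulay property serves only to construct unbounded families. The bilinear estimates hold over every equidimensional excellent ring with an isolated singularity, in any characteristic.
\end{remark}

Finally, we consider graded modules generated in degree zero. Here Vasconcelos obtained $h^0(A\otimes A)<(\deg A)^6$ for Cohen--Macaulay modules of dimension one over $k[x,y]$, and asked for estimates in three variables \cite[Prop.\,7.2 and \S\,8, Question\,(3)]{V2}.

\begin{theorem}
\label{thm:graded}
Let $S=k[x_1,\dots,x_d]$ be standard graded over an infinite field, and let $\Deg$ be a cohomological degree on graded $S$-modules. For integers $u,v\geq1$, let $T_d(u,v)$ be the supremum of $h^0(A\otimes_SB)$ over all graded modules $A$ and $B$ finitely generated in degree zero, with $\Deg A\leq u$ and $\Deg B\leq v$. Then
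\[
uv\leq T_2(u,v)\leq\tfrac32\,uv
\qquad\text{and}\qquad
\tfrac18\,uv(u+v)\leq T_3(u,v)\leq6\,uv(u+v)\,.
\]
\end{theorem}

\begin{remark}
\label{rem:scope}
Question\,1.1 of \cite{V2} also mentions the number of generators of $H^0_\mm(A\otimes_RB)$. Our upper bounds apply to that number as well, but we do not claim that the thresholds are sharp for it.
\end{remark}

\subsection{Plan of the paper}

Section~\ref{sec:toolbox} collects the properties of cohomological degrees that we need, and two lemmas. The first provides a uniform annihilator for Tor, and the second converts annihilators into lengths. They are combined in Section~\ref{sec:main} to prove Theorem~\ref{thm:main}.

In Section~\ref{sec:unbounded}, we prove Theorem~\ref{thm:unbounded} and the two corollaries. Example~\ref{ex:constant} shows that our constants cannot be expressed through the usual numerical invariants of $R$. The last section contains the proof of Theorem~\ref{thm:graded}.


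\section{Cohomological degrees and annihilators of Tor}
\label{sec:toolbox}

A \emph{cohomological degree} \cite{DGV} assigns to each finitely generated $R$-module $M$ a number $\Deg M\in\N$, in such a way that:
\begin{itemize}
\item[(D1)] $\Deg M=\Deg(M/H^0_\mm(M))+h^0(M)$.
\item[(D2)] $\Deg(M/yM)\leq\Deg M$ if $\depth M>0$ and $y\in\mm$ is generic.
\item[(D3)] $\Deg M$ equals the multiplicity $\deg M$ if $M$ is Cohen--Macaulay.
\end{itemize}
In the graded case, $y$ is a generic linear form. The axioms imply the well-known inequalities
\begin{equation}
\label{eq:deg}
h^0(M)\leq\Deg M\qquad\text{and}\qquad\beta_q(M)\leq\beta_q(k)\cdot\Deg M\,.
\end{equation}
The second follows by induction on $\dim M$, since $\beta_q(L)\leq\beta_q(k)\lambda(L)$ for $L$ of finite length, and $\beta_q(M/yM)=\beta_q(M)+\beta_{q-1}(M)$ if $y\in\mm$ is regular on $M$.

Let $K^j(M)$ be the Matlis dual of $H^j_\mm(M)$, a finitely generated module over the completion of $R$. For $M$ of dimension $n$, the \emph{homological degree} is defined recursively by
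\begin{equation}
\label{eq:hdeg}
\hdeg M=\deg M+\sum_{j=0}^{n-1}\binom{n-1}{j}\hdeg K^j(M)\,.
\end{equation}
It is a cohomological degree \cite{V1}. By \eqref{eq:hdeg}, $h^j(M)\leq\hdeg M$ whenever $h^j(M)$ is finite. Hence there is a constant $c=c(R,i)$ such that
\begin{equation}
\label{eq:w}
w_a(M)\leq c\cdot\hdeg M\qquad\text{whenever }w_a(M)<\infty\,.
\end{equation}

We will use the following theorem. It is due to Iyengar and Takahashi in equal characteristic, and to Dey, Lank and Takahashi in general, who show that the cohomology annihilator of an excellent local ring defines its singular locus.

\begin{theorem}[{\cite{IT}, \cite{DLT}}]
\label{thm:ca}
Let $R$ be excellent, with an isolated singularity. Then there are integers $n,s_0\geq1$ such that $\mm^{s_0}\Ext^n_R(M,M')=0$ for all finitely generated $R$-modules $M$ and $M'$.
\end{theorem}

We need a version for Tor in which $n$ is replaced by $d+1$. (For Ext, such a reduction was obtained by Kimura \cite{Ki}.) Call a module \emph{$\mm$-torsion} if each of its elements is killed by a power of $\mm$. Let $\Omega^aM$ denote the $a$'th syzygy in a minimal free resolution of $M$. Recall that $\RG$ is given by tensoring with the \v{C}ech complex of a system of parameters.

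\begin{lemma}
\label{lem:ann}
Let $R$ be complete, with an isolated singularity. Then there is an integer $s$ such that $\mm^s\Tor_q^R(X,Y)=0$ for all $q>d$ and all $\mm$-torsion modules $X$ and $Y$.
\end{lemma}

\begin{proof}
If $M$ is finitely generated and $r\in R$ kills $\Ext^1_R(M,\Omega M)$, then multiplication by $r$ on $M$ factors through a free module. Consequently, $r$ kills $\Tor_q^R(M,Y)$ for all $q\geq1$ and all modules $Y$. Apply this to $(n-1)$'st syzygies, with $n$ and $s_0$ as in Theorem~\ref{thm:ca}, and pass to direct limits. We find that $\mm^{s_0}$ kills $\Tor_q^R(X,Y)$ for all $q\geq n$ and all modules $X$, $Y$.

Next, let $E$ be the injective hull of $k$, and let $D$ be the dualizing complex of $R$, normalized so that $\RG D\simeq E$. Its homology lies in homological degrees $0,\dots,d$. Let $G$ be a minimal free resolution of $D$, and set $C=\coker(G_{d+1}\to G_d)$. Then
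\[
\Tor_q^R(D,Y)\cong\Tor_{q-d}^R(C,Y)\qquad\text{for all }q>d\text{ and all }Y\,.
\]
For $\pp\neq\mm$, the ring $R_\pp$ is regular, so $D_\pp\simeq R_\pp[l]$ with $0\leq l\leq d$. Hence $\Tor_1^R(C,\kappa(\pp))=0$, and $C_\pp$ is free. Therefore $\Ext^1_R(C,\Omega C)$ is killed by some power $\mm^{s_1}$. If $Y$ is $\mm$-torsion, then $D\Lt Y\simeq D\Lt\RG Y\simeq E\Lt Y$. We conclude that
\[
\mm^{s_1}\Tor_q^R(E,Y)=0\qquad\text{for all }q>d\text{ and all $\mm$-torsion }Y\,.
\]

Finally, an $\mm$-torsion module $X$ embeds in a direct sum $E'$ of copies of $E$, and the cokernel $X'$ is again $\mm$-torsion. Consider the exact sequence
\[
\Tor_{q+1}^R(X',Y)\to\Tor_q^R(X,Y)\to\Tor_q^R(E',Y)\,.
\]
It shows, for $q>d$, that if $\mm^t$ kills $\Tor_{q+1}$ of all pairs of $\mm$-torsion modules, then $\mm^{t+s_1}$ kills $\Tor_q$ of all such pairs. By descending induction on $q$, the integer $s=s_0+ns_1$ has the required property.
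\end{proof}

An annihilator alone does not bound the length of a module. The next lemma supplies the missing step. The use of Koszul transition maps in its proof is a standard device in the annihilation of homology (cf.\ \cite{Ro}). For a complex $X$, we write $H^l(X)=H_{-l}(X)$ and $\beta_q(X)=\dim_kH_q(X\Lt k)$.

\begin{lemma}
\label{lem:length}
For every $s\geq1$ there is a constant $c=c(R,s)$ with the following property. Let $X$ be a complex such that each $H_q(X)$ is finitely generated and $H_q(X)=0$ for $q\ll0$. If $\mm^sH^l_\mm(X)=0$ for all $l\leq-i$, then
\[
\lambda(H^{-i}_\mm(X))\leq c\sum_{p=0}^{d}\beta_{i+p}(X)\,.
\]
\end{lemma}

\begin{proof}
Fix a system of parameters $x_1,\dots,x_d$. Let $K_t$ be the Koszul complex on $x_1^t,\dots,x_d^t$, placed in cohomological degrees $0,\dots,d$, and let $K_t^{\geq p}$ be its subcomplex in degrees at least $p$. The usual transition map $K_t\to K_{t+s}$ is the identity in degree zero, and has entries in $\mm^s$ in positive degrees.

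Set $Z=\RG X$. The sequences $0\to K_t^{\geq1}\to K_t\to R\to0$ give exact sequences
\begin{equation}
\label{eq:koszul}
H^{-i}(K_t\otimes Z)\longrightarrow H^{-i}(Z)\stackrel{\delta_t}{\longrightarrow}H^{1-i}(K_t^{\geq1}\otimes Z)\,,
\end{equation}
compatible with the transition maps. For $p\geq1$, let $F_t^p$ be the image of $H^{1-i}(K_t^{\geq p}\otimes Z)$ in the last term of \eqref{eq:koszul}. Thus $F_t^1$ is the whole module, and $F_t^{d+1}=0$. We have
\[
H^{1-i}\bigl((K_t^{\geq p}/K_t^{\geq p+1})\otimes Z\bigr)=K_t^p\otimes H^{1-i-p}_\mm(X)\,.
\]
Since $1-i-p\leq-i$, the transition from $t$ to $t+s$ is zero on this module. It therefore maps $F_t^p$ into $F_{t+s}^{p+1}$. A composite of $d$ such transitions is zero on $F^1_1$, and so $\delta_t=0$ for $t=1+ds$.

Fix this $t$. By \eqref{eq:koszul}, $H^{-i}_\mm(X)$ is a quotient of $H^{-i}(K_t\otimes Z)$. The cohomology of $K_t$ has finite length, so $K_t\otimes Z\simeq K_t\otimes P$, where $P$ is a minimal free resolution of $X$. Hence
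\[
\lambda(H^{-i}_\mm(X))\leq\sum_{p=0}^d\lambda(H^p(K_t))\cdot\operatorname{rank}P_{i+p}\,.
\]
Here $\operatorname{rank}P_{i+p}=\beta_{i+p}(X)$, and $K_t$ does not depend on $X$.
\end{proof}


\section{Proof of Theorem~\ref{thm:main}}
\label{sec:main}

Let $R$, $a$, $b$, $i$, $A$ and $B$ satisfy the hypotheses of the theorem. The numbers $h^j$ and $\beta_q$ are unchanged by completion. Since $R$ is excellent, its completion has an isolated singularity, and is equidimensional if $R$ is. The conditions $(S_a)$ and $(S_b)$ on the punctured spectrum are preserved too, because the formal fibres are regular. We may therefore assume that $R$ is complete. The constants $c_1,c_2,\dots$ below depend only on $R$ and $i$.

We claim first that $h^j(A)<\infty$ for $j\leq a$. This is clear if $a=0$. Otherwise $R$ is equidimensional, and for every $\pp\neq\mm$ we have
\[
\depth A_\pp+\dim R/\pp\geq\min\{a+1,d\}=a+1\,.
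\]
By Grothendieck's finiteness theorem \cite[Thm.\,9.5.2]{BS}, $H^j_\mm(A)$ is finitely generated for $j$ less than the minimum of the left side. This proves the claim. The same applies to $B$, so $w_a(A)$ and $w_b(B)$ are finite.

Next, $\Tor_q^R(A,B)$ has finite length for $q>i$. Indeed, let $\pp\neq\mm$. Over the regular ring $R_\pp$, a module satisfying $(S_a)$ is an $a$'th syzygy \cite[Thm.\,3.8]{EG}. Thus $A_\pp$ is an $a$'th syzygy of some $M$, and $B_\pp$ is a $b$'th syzygy of some $M'$. For $q>i$ we get
\[
\Tor_q^{R_\pp}(A_\pp,B_\pp)\cong\Tor_{q+a+b}^{R_\pp}(M,M')=0\,,
\]
because $q+a+b>d-1\geq\dim R_\pp$.

Consider now the spectral sequence
\begin{equation}
\label{eq:ss}
E_2^{p,-q}=H^p_\mm(\Tor_q^R(A,B))\ \Longrightarrow\ H^{p-q}_\mm(A\Lt B)\,.
\end{equation}
No differential enters the position $(0,-i)$. For $r\geq2$, the $r$'th differential leaving it lands in a subquotient of $H^r_\mm(\Tor_{i+r-1}^R(A,B))$, which is zero by the previous paragraph. Hence
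\begin{equation}
\label{eq:edge}
h^0(\Tor_i^R(A,B))\leq\lambda(H^{-i}_\mm(A\Lt B))\,.
\end{equation}
\medskip

To estimate the right side, we remove the low local cohomology from both modules. Let $L_A$ be the truncation $\tau^{\leq a}\RG A$, let $L_B=\tau^{\leq b}\RG B$, and complete the natural maps to exact triangles
\[
L_A\to A\to A'\to L_A[1]\,,\qquad L_B\to B\to B'\to L_B[1]\,.
\]
The cohomology of $L_A$ has finite length. Therefore $A'$ has bounded and finitely generated cohomology, and $\RG A'\simeq\tau^{>a}\RG A$. Similarly for $B'$.

For any complex $X$ with the finiteness properties of Lemma~\ref{lem:length}, d\'evissage of $L_A$ into shifts of $k$ gives
\begin{equation}
\label{eq:devissage}
\lambda(H^{-q}_\mm(L_A\Lt X))=\lambda(H_q(L_A\Lt X))\leq\sum_{j=0}^ah^j(A)\,\beta_{q+j}(X)\,,
\end{equation}
and likewise for $L_B$. Taking $X=k$, and using $\beta_q(A')\leq\beta_q(A)+\beta_{q-1}(L_A)$, we obtain
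\begin{equation}
\label{eq:betti}
\beta_q(A')\leq c_1w_a(A)\,,\quad\beta_q(B')\leq c_1w_b(B)\qquad\text{for }q\leq i+2d\,.
\end{equation}
Moreover, $\beta_q(A')=\beta_q(B')=0$ for $q<-d$.

The exact triangles
\[
L_A\Lt B\to A\Lt B\to A'\Lt B\to\,,\qquad A'\Lt L_B\to A'\Lt B\to A'\Lt B'\to\,,
\]
together with \eqref{eq:devissage} and \eqref{eq:betti}, now yield
\begin{equation}
\label{eq:reduce}
\lambda(H^{-i}_\mm(A\Lt B))\leq c_2\,w_a(A)\,w_b(B)+\lambda(H^{-i}_\mm(A'\Lt B'))\,.
\end{equation}

Set $X=A'\Lt B'$. Then
\[
\RG X\simeq\RG A'\Lt\RG B'\simeq\tau^{>a}\RG A\Lt\tau^{>b}\RG B\,.
\]
Filter both factors by their truncations. It follows that $H^l_\mm(X)$ has a filtration with at most $d^2$ factors, each a subquotient of a module
\[
\Tor^R_{j+j'-l}\bigl(H^j_\mm(A),H^{j'}_\mm(B)\bigr)\,,\qquad a<j\leq d,\quad b<j'\leq d\,.
\]
If $l\leq-i$, then
\[
j+j'-l\geq a+b+i+2\geq d+1\,.
\]
By Lemma~\ref{lem:ann}, all these modules are killed by $\mm^s$, with $s$ depending only on $R$. Thus $\mm^{sd^2}H^l_\mm(X)=0$ for all $l\leq-i$, and Lemma~\ref{lem:length} gives
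\[
\lambda(H^{-i}_\mm(X))\leq c_3\sum_{p=0}^d\beta_{i+p}(X)=c_3\sum_{p=0}^d\ \sum_{q+q'=i+p}\beta_q(A')\,\beta_{q'}(B')\,.
\]
In each non-zero term, $-d\leq q,q'\leq i+2d$. By \eqref{eq:betti}, the right side is at most $c_4\,w_a(A)\,w_b(B)$. Combined with \eqref{eq:edge} and \eqref{eq:reduce}, this is the required inequality.
\qed


\section{Unbounded torsion}
\label{sec:unbounded}

The construction below extends \cite[Ex.\,5.1]{V2} to arbitrary curves in arbitrary local rings.

\subsubsection*{Proof of Theorem~\ref{thm:unbounded}}
Write $\nn=\pp R_\pp$ and $\kappa=\kappa(\pp)$, and let $(G,\partial)$ be a minimal free resolution of $\kappa$ over $R_\pp$. By the Artin--Rees lemma, we can choose $N\geq1$ such that
\[
\partial G_{j+1}\cap\nn^NG_j\subset\nn\,\partial G_{j+1}\,.
\]
If $z\in G_{j+1}$ and $\partial z\in\nn^NG_j$, then $z\in\nn G_{j+1}+\partial G_{j+2}=\nn G_{j+1}$. This is the familiar fact that
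\begin{equation}
\label{eq:zero}
\Tor_{j+1}^{R_\pp}(R_\pp/\nn^N,\kappa)\to\Tor_{j+1}^{R_\pp}(\kappa,\kappa)\quad\text{is the zero map.}
\end{equation}

Set $B=R/\pp$ and $C=\pp/\pp^{(N)}$. The module $R/\pp^{(N)}$ is Cohen--Macaulay of dimension one, and $A_n$ is a submodule of finite colength in it. Hence $A_n$ is Cohen--Macaulay of dimension one, with $\deg A_n=\deg R/\pp^{(N)}$. There is a commutative diagram with exact rows
\[
\begin{CD}
0 @>>> C @>>> A_n @>>> B @>>> 0\\
@. @| @VVV @VV{x^n}V @.\\
0 @>>> C @>>> R/\pp^{(N)} @>>> B @>>> 0\,.
\end{CD}
\]
Let $I$ be the image of the connecting map $\Tor_{j+1}^R(B,B)\to\Tor_j^R(C,B)$ of the bottom row. By \eqref{eq:zero}, this map becomes injective after localizing at $\pp$, and its source remains non-zero. Thus $I_\pp\neq0$.

The connecting map of the top row has image $x^nI$. Therefore
\[
I/x^nI\ \subset\ \Tor_j^R(C,B)/x^nI\ \hookrightarrow\ \Tor_j^R(A_n,B)\,.
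\]
The module $I/x^nI$ is killed by $\pp+x^nR$, so it has finite length. As $I_\pp\neq0$, none of the modules $x^tI$ is zero, and they decrease strictly, by Nakayama's lemma. Hence $\lambda(I/x^nI)\geq n$.
\qed
\medskip

To pass to syzygies, we use the embeddings given by dimension shifting,
\begin{equation}
\label{eq:shift}
\Tor^R_{a+b+i}(M,M')\hookrightarrow\Tor^R_i(\Omega^aM,\Omega^bM')\,,\qquad a,b,i\geq0\,.
\end{equation}

\subsubsection*{Proof of Corollary~\ref{cor:syzygies}}
Assume (iii). An $a$'th syzygy then satisfies $(S_a)$ on the punctured spectrum. Replacing $a$ and $b$ by $\min\{a,d-1\}$ and $\min\{b,d-1\}$ preserves the inequality in (iii). So (ii) follows from Theorem~\ref{thm:main} and \eqref{eq:w}. Clearly, (ii) implies (i).

Suppose that (iii) fails. By Remark~\ref{rem:prime}, Theorem~\ref{thm:unbounded} applies with $j=a+b+i$, and \eqref{eq:shift} gives
\[
h^0\bigl(\Tor_i^R(\Omega^aA_n,\Omega^b(R/\pp))\bigr)\geq n\,.
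\]
It remains to show that $\hdeg\Omega^aA_n$ is bounded. Let $e$ be the common multiplicity of the $A_n$. For $a=0$, we have $\hdeg A_n=e$.

For $a\geq1$, the module $\Omega^aA_n$ is a non-zero submodule of a free module of rank $\beta_{a-1}(A_n)\leq\beta_{a-1}(k)e$. Its dimension is thus $d$, and its multiplicity is at most $\beta_{a-1}(k)\,e\deg R$. Since $R$ is Cohen--Macaulay, $H^l_\mm(\Omega^aA_n)\cong H^{l-a}_\mm(A_n)$ for $l<d$. This module vanishes unless $l=a+1$, and $K^1(A_n)$ is Cohen--Macaulay of multiplicity $e$. By \eqref{eq:hdeg},
\[
\hdeg\Omega^aA_n\leq e\left(\beta_{a-1}(k)\deg R+\binom{d-1}{a+1}\right).
\]
Hence (i) fails. The last assertion is the case $a=b=1$, $i=0$, since over a domain the first syzygies are the torsion-free modules.
\qed

\subsubsection*{Proof of Corollary~\ref{cor:bundles}}
If $R$ has an isolated singularity, use \eqref{eq:w} and Theorem~\ref{thm:main} with $a=d-1$ and $b=i=0$.

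Otherwise, there is a prime $\pp$ with $\dim R/\pp=1$ and $R_\pp$ singular. Choose $x\in\mm\setminus\pp$, and set $B=R/\pp$ and $V_n=\Omega^d(B/x^nB)$. Then $V_n$ is a vector bundle and a maximal Cohen--Macaulay module. The Betti numbers $\beta_q(B/x^nB)=\beta_q(B)+\beta_{q-1}(B)$ do not depend on $n$, so $\hdeg V_n=\deg V_n$ is bounded.

The module $T=\Tor_d^R(B,B)$ is killed by $\pp$, and $T_\pp\neq0$ because $R_\pp$ is singular. By \eqref{eq:shift},
\[
T/x^nT\hookrightarrow\Tor_d^R(B/x^nB,B)\hookrightarrow V_n\otimes_RB\,.
\]
As before, Nakayama's lemma gives $h^0(V_n\otimes_RB)\geq n$.
\qed

\begin{example}
\label{ex:four}
The failure for torsion-free modules in dimension four can be seen on ideals of smooth curves. Let $R=k[[x,y,z,w]]$, $I=(y,z,w)$ and $J_n=(y-x^n,z,w)$. By \eqref{eq:hdeg}, $\hdeg I=\hdeg J_n=1+\binom32=4$. The torsion submodule of $I\otimes_RJ_n$ is $\Tor_2^R(R/I,R/J_n)$. This is the second Koszul homology of the sequence $(x^n,0,0)$ on $k[[x]]$, and so $h^0(I\otimes_RJ_n)=n$.
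\end{example}

\begin{example}
\label{ex:constant}
The constant in Theorem~\ref{thm:1} is not controlled by the dimension, the multiplicity and the numbers $\beta_q(k)$. These invariants are the same for all the rings
\[
R_n=k[[x,y]]/(y^2-x^{2n+1})\,,\qquad n\geq1\,.
\]
The ideal $I=(y,x^n)$ of $R_n$ has $\Deg I=2$. Every relation between $y$ and $x^n$ has coefficients in $I$, so $I/I^2$ is free of rank two over $R_n/I$. The annihilator of the torsion element $y\otimes x^n-x^n\otimes y$ is therefore contained in $I$. Hence $h^0(I\otimes I)\geq\lambda(R_n/I)=n$.
\end{example}


\section{Graded case}
\label{sec:graded}

In this section, $S$ is a standard graded polynomial ring over an infinite field, $\mm$ is its irrelevant ideal, and $A$, $B$ are non-zero graded modules, finitely generated in degree zero. By \cite{Na} (see also \cite{DGV}), the Castelnuovo--Mumford regularity of such a module satisfies
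\begin{equation}
\label{eq:reg}
\reg A<\Deg A\,.
\end{equation}

Let $y$ be a generic linear form, and write $\bar M=M/yM$. For any finitely generated graded $M$, with $H=H^0_\mm(M)$, there is an exact sequence
\begin{equation}
\label{eq:section}
0\to H/yH\to\bar M\to\overline{M/H}\to0\,.
\end{equation}
By (D1) and (D2), it follows that $\Deg\bar M\leq\Deg M$, whatever the depth of $M$. Note also that $\Deg$ restricts to a cohomological degree on $S/(y)$.

\subsubsection*{Proof of Theorem~\ref{thm:graded} for $d=2$}
The lower bound is given by $A=k^u$ and $B=k^v$. For the upper bound, set $A^\circ=A/H^0_\mm(A)$ and $B^\circ=B/H^0_\mm(B)$. By right-exactness of tensor product,
\[
h^0(A\otimes B)\leq h^0(A)\beta_0(B)+\beta_0(A^\circ)h^0(B)+h^0(A^\circ\otimes B^\circ)\,.
\]
In view of (D1) and \eqref{eq:deg}, we may thus assume that $A$ and $B$ have positive depth. Then $y$ is regular on both. Write $S/(y)=k[x]$.

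The module $H=H^0_\mm(A\otimes B)$ lies in non-negative degrees. Decomposing it into cyclic graded $k[y]$-modules, we get
\[
\lambda(H)\leq\sum_t(t+1)\dim_k(0:_Hy)_t\leq\sum_tt\cdot\dim_k\Tor_1^S(A\otimes B,S/(y))_t\,.
\]
The last Tor module is a quotient of $H_1(A\Lt B\Lt S/(y))=\Tor_1^{k[x]}(\bar A,\bar B)$.

The torsion submodules of $\bar A$ and $\bar B$ are sums of cyclic modules $k[x]/(x^{m_j})$ and $k[x]/(x^{n_l})$, generated in degree zero, with $\sum m_j\leq\Deg A$ and $\sum n_l\leq\Deg B$. For $m\leq n$, the module $\Tor_1(k[x]/(x^m),k[x]/(x^n))=(x^n)/(x^{m+n})$ contributes
\[
\sum_{t=n}^{m+n-1}t=mn+\binom m2\leq\tfrac32\,mn\,.
\]
Summing over all pairs gives $\lambda(H)\leq\frac32\Deg A\cdot\Deg B$.
\qed
\medskip

From now on, $d=3$. The difficulty in this case comes from curves in $\PP^2$ along which both $A$ and $B$ have torsion. They are handled by the following lemma.

\begin{lemma}
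\label{lem:curve}
Suppose that $\Deg A\leq u$, and let $p\in S$ be an irreducible form of degree $e$. Then:
\begin{itemize}
\item[(i)] The torsion submodule of $A_{pS}$ has length at most $u/e$.
\item[(ii)] For every $j\geq1$, the localization of $(0:_Ap^j)$ at the prime $pS$ is generated by the elements of $(0:_Ap^j)$ of degree $3u$.
\end{itemize}
\end{lemma}

\begin{proof}
For a coherent sheaf $\cF$ of rank $r$ on $\PP^2$, write
\[
\chi(\cF(t))=r\binom{t+2}{2}+c_1(\cF)\,t+\text{const}\,.
\]
The number $c_1(\cF)$ is additive. It equals $\chi(\cF|_L(-1))$ for a generic line $L$, so it is non-negative if $\cF$ is globally generated. For a torsion sheaf, it is the degree of the associated one-dimensional cycle.

Let $\cA$ be the sheaf of $A$. We claim that
\begin{equation}
\label{eq:numbers}
\dim_kH^0(\cA(-1))\leq u\qquad\text{and}\qquad c_1(\cA)\leq u\,.
\end{equation}
For this, we may assume that $\depth A>0$. Then $H^0(\cA(-1))=H^1_\mm(A)_{-1}$, and there are exact sequences
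\[
0\to H^0_\mm(\bar A)_t\to H^1_\mm(A)_{t-1}\to H^1_\mm(A)_t\,.
\]
Summing over $t\geq0$ gives $\dim_kH^1_\mm(A)_{-1}\leq h^0(\bar A)\leq u$. The same argument applied to $\bar A$ gives $c_1(\cA)\leq\dim_kH^0(\cA|_L(-1))\leq u$, which proves \eqref{eq:numbers}.

The quotient of $\cA$ by its torsion subsheaf is globally generated. Hence the torsion subsheaf has $c_1\leq u$, and (i) follows.

Let $C$ be the curve $p=0$, and let $\cA_l\subset\cA$ be the kernel of $p^l$. Fix $l\geq0$, and set $\cQ=\cA/\cA_l$ and $\cN=\cA_{l+1}/\cA_l$. We will show that
\begin{equation}
\label{eq:vanishing}
H^1(\cN(t))=0\qquad\text{for }t\geq3u-1\,.
\end{equation}
Let $\nu$ be the rank of $\cN$ on $C$. If $\nu=0$, then $\cN$ has finite support and there is nothing to prove. Suppose that $\nu\geq1$. By (i),
\begin{equation}
\label{eq:nu}
(l+1)\,\nu e\leq u\,.
\end{equation}
Let $r$ be the rank of $\cA$, and consider the exact sequence
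\[
0\to\cN(-e)\to\cQ(-e)\stackrel{p}{\longrightarrow}\cQ\to\cQ|_C\to0\,.
\]
The sheaf $\cQ|_C$ is globally generated, of rank $r+\nu$ on the integral curve $C$. It thus contains $\OO_C^{r+\nu}$ with a cokernel of finite support, and $\chi(\cQ|_C)\geq(r+\nu)\chi(\OO_C)$. On the other hand,
\[
\chi(\cQ)-\chi(\cQ(-e))=r\chi(\OO_C)+e\,c_1(\cQ)\,,
\]
where $c_1(\cQ)\leq c_1(\cA)\leq u$. Therefore $\chi(\cN(-e))\geq\nu\chi(\OO_C)-eu$. Since $\chi(\OO_C)=e(3-e)/2$, twisting and using \eqref{eq:nu}, we obtain
\begin{equation}
\label{eq:lower}
\chi(\cN(-le-1))\geq-eu+\nu e\Bigl(\frac{e+1}{2}-le\Bigr)\geq-2eu\,.
\end{equation}

Suppose now that $H^1(\cN(t))\neq0$. By duality on $C$, there is a non-zero map $\cN\to\OO_C(e-3-t)$. Its cokernel has finite support. Let $\cK$ be its kernel. Multiplication by $p^l$ embeds $\cK(-le-1)$ in $\cA(-1)$, and $\cK$ is supported on $C$, so $\chi(\cK(-le-1))\leq u$, by \eqref{eq:numbers}. Hence
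\[
\chi(\cN(-le-1))\leq u+\chi(\OO_C(e-4-t-le))=u+e\Bigl(\frac{e-5}{2}-t-le\Bigr).
\]
Comparing with \eqref{eq:lower}, we find
\[
t\leq2u+\frac ue+\frac e2-\frac52\leq3u-2\,,
\]
because $u/e+e/2\leq u+1/2$ for $1\leq e\leq u$. This proves \eqref{eq:vanishing}.

By induction on $j$, it follows that $H^1(\cA_j(3u-1))=0$. As $\cA_j$ is supported on $C$, it is $3u$-regular, and so $\cA_j(3u)$ is globally generated. Finally, \eqref{eq:reg} gives $A_t=H^0(\cA(t))$ for $t\geq u$. Thus $H^0(\cA_j(3u))=(0:_Ap^j)_{3u}$, which proves (ii).
\end{proof}

\subsubsection*{Proof of Theorem~\ref{thm:graded} for $d=3$}
The lower bound is given by Example~\ref{ex:sharp}, below. For the upper bound, let $\Deg A\leq u$ and $\Deg B\leq v$. Set $T=\Tor_1^S(A,B)$, a module of dimension at most two. We first show that
\begin{equation}
\label{eq:H2}
H^2_\mm(T)_t=0\qquad\text{for }t>4(u+v)-3\,.
\end{equation}

Let $p$ be one of the finitely many irreducible forms (up to scalars) with $T_{pS}\neq0$. Let $f=p^j$, where $j\geq1$ and $\deg f\leq\min\{u,v\}$. Elements $\xi\in(0:_Af)_{3u}$ and $\eta\in(0:_Bf)_{3v}$ define maps $(S/f)(-3u)\to A$ and $(S/f)(-3v)\to B$. Since $\Tor_1^S(S/f,S/f)=(S/f)(-\deg f)$, they induce a map
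\[
(S/f)(-3u-3v-\deg f)\to T\,.
\]
Let $G\to T$ be the direct sum of these maps, over all such $p$ and $j$, with $\xi$ and $\eta$ running through bases.

We claim that $G\to T$ is surjective over each discrete valuation ring $V=S_{pS}$. Consider cyclic summands $V/(p^m)$ of $A_{pS}$ and $V/(p^n)$ of $B_{pS}$, and put $j=\min\{m,n\}$. By Lemma~\ref{lem:curve}(i), $\deg p^j\leq\min\{u,v\}$. The inclusions of $V/(p^j)$ in the two summands induce an isomorphism
\[
\Tor_1^V(V/(p^j),V/(p^j))\to\Tor_1^V(V/(p^m),V/(p^n))\,.
\]
By Lemma~\ref{lem:curve}(ii), these inclusions are $V$-linear combinations of the maps defined by the $\xi$ and the $\eta$, respectively. The claim follows, since Tor is bilinear on morphisms.

Thus the cokernel of $G\to T$ has dimension at most one, and its kernel has dimension at most two. Consequently, $H^2_\mm(G)\to H^2_\mm(T)$ is onto. The module $H^2_\mm(S/f)$ vanishes in degrees above $\deg f-3$, and $2\deg f\leq u+v$. This proves \eqref{eq:H2}.
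\smallskip

Set $H=H^0_\mm(A\otimes B)$. As in the study of regularity of Tor (see, e.g., \cite{EHU}), we use the spectral sequence \eqref{eq:ss}. Since $H^3_\mm(\Tor_2^S(A,B))=0$, it gives an exact sequence
\[
H^0_\mm(A\Lt B)\to H\to H^2_\mm(T)\,.
\]
Let $P$ and $Q$ be minimal free resolutions of $A$ and $B$. The first term is a subquotient of $H^3_\mm((P\otimes Q)_3)$. It therefore vanishes in degrees above $\reg A+\reg B$, which is less than $u+v$, by \eqref{eq:reg}.

Together with \eqref{eq:H2}, this shows that $H$ lies in degrees $0,\dots,4(u+v)-3$. In particular, $y^{4(u+v)}H=0$. By \eqref{eq:section} and the case $d=2$,
\[
\lambda(H)\leq4(u+v)\,\lambda(H/yH)\leq4(u+v)\,h^0(\bar A\otimes\bar B)\leq6\,uv(u+v)\,,
\]
as required.
\qed

\begin{example}
\label{ex:sharp}
Let $S=k[x,y,z]$, and let $u\geq v$ with $u\geq2$. Let $A$ be the free $k[y,z]$-module of rank $u$, generated in degree zero, on which $x$ acts by the $u\times u$ matrix
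\[
\begin{bmatrix}
y & z & & \\
 & \ddots & \ddots & \\
 & & y & z\\
0 & \cdots & 0 & 0
\end{bmatrix}.
\]
Let $B=(S/(x))^v$. Both modules are Cohen--Macaulay, so $\Deg A=u$ and $\Deg B=v$.

The first $u-1$ rows form the transpose of the Hilbert--Burch matrix of the ideal $(y,z)^{u-1}$. Their cokernel is thus the Matlis dual of $k[y,z]/(y,z)^{u-1}$, of length $\binom u2$. The module $A/xA$ is the direct sum of this cokernel and $k[y,z]$. Hence
\[
h^0(A\otimes_SB)=v\binom u2\geq\tfrac18\,uv(u+v)\,.
\]
The case $u<v$ is symmetric, and for $u=v=1$ one can take $A=B=k$. In particular, there is no bilinear bound in three variables, even for Cohen--Macaulay modules generated in degree zero.
\end{example}


\end{document}
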